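# Forced responses compatible with an unforced record: sharp limits for data-driven climate emulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climate emulators are often trained on the unforced variability of a few observed variables and then used to predict responses to forcing. Examples show that hidden variables can make such predictions fail. We determine how large the failure can be. Given the record of a dissipative stochastic system with nondegenerate additive noise, we characterize the responses of all systems whose observed variables have exactly the same stationary path law. For a sustained forcing $F$ of any amplitude, the closure of the set of possible forced averages $m$ is given by $I(m)\le\frac12F\cdot D_x^{-1}F$. Here $I$ is a large-deviation rate function of the unforced record and $D_x$ is its noise covariance. Two additional hidden variables suffice to approach any point of this set, independently at any finite number of forcings. For weak forcing, the possible susceptibilities at any finite set of frequencies fill the matrix balls $\chi D_x\chi^*\le S$, where $S$ is the observed spectrum. Both inequalities were known to be necessary. We prove that the record imposes no further constraint on these quantities. This gives the exact worst-case error of any emulator, even when the observed process is exactly Markovian.

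## I. Introduction

Predicting how a multiscale system reacts to an external perturbation is harder than reproducing its variability. The difficulty is greatest in climate science, where few degrees of freedom are observed and controlled experiments are rarely possible. Linear inverse models (LIMs) [1], closures with memory [2] and estimates based on the fluctuation–dissipation theorem (FDT) [3,4] all start from unforced records of the resolved variables.

Falasca [5] examined this problem with neural emulators of a stochastic triad. The emulators predicted responses well when the whole state was observed. Under partial observation, their skill depended on the resolved variable and on the stochastic closure, and an accurate stationary distribution did not guarantee an accurate response. Later work added physical constraints and used the FDT for validation [6].

Some of these failures cannot be repaired by better training. Different linear systems can share all their observed statistics [7,8]. Most recently, Falasca [9] constructed two nonlinear systems with the same Ornstein–Uhlenbeck record and opposite linear responses in the variance. Such examples establish an ambiguity for particular records, but do not give its extent.

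A separate literature bounds responses by fluctuations. Relative entropy bounds the change of a long-time average under a finite perturbation [10,11], and the power spectrum bounds the linear response at each frequency [12]. These bounds are known to be tight when one may choose any alternative process within a relative-entropy budget [13], or optimize over state-dependent perturbations [14]. Neither freedom is available to a modeler, for whom the forcing is prescribed and the record is fixed. Only the hidden dynamics is unknown.

We therefore ask: *given the complete law of an unforced record, which responses to a prescribed forcing are possible?* We answer this in two settings:

- *Sustained forcing of any amplitude.* We find the possible stationary values of any finite list of observables, including means and variances (Theorem 1).
- *Weak, time-dependent forcing.* We find the possible values of the Fourier transform of the impulse response operator at any finite set of frequencies (Theorem 2).

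In both cases the new result is the converse to the known inequality. We construct hidden variables that leave the unforced record exactly unchanged and produce any allowed response, to arbitrary accuracy. The results are analytical, and no simulations are used.

Section II sets up the problem, and Section III states the theorems and explains the constructions. Section IV treats two examples. Sections V and VI discuss the consequences. The constructions are proved in the Appendices.

## II. Theoretical framework: partially observed systems and their responses

### A. Systems with the same record

Let $x\in\mathbb R^n$ be observed and let $y$ be hidden, of any finite dimension, possibly zero. We consider

$$
dx=\big(b_x(x,y)+F\big)dt+\Sigma_x\,dW_x,\qquad dy=b_y(x,y)\,dt+\Sigma_y\,dW_y. \tag{1}
$$

The drifts are smooth, the noise matrices are constant and invertible, and the Wiener processes are independent. The forcing $F$ acts on the observed variables only. We call (1) *admissible* if, for every constant $F$, it does not explode and has an invariant probability measure under which $x$ has finite moments of all orders. This measure is unique, and $\langle\cdot\rangle_F$ denotes its averages.

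The *record* is the law of the whole stationary path of $x$ at $F=0$. It is everything that an infinitely long, continuously sampled control run can reveal.

We assume that the record is generated by some *reference system* of the form (1), with state $u=(x,y)\in\mathbb R^d$. Its drift $b=(b_x,b_y)$ has polynomial growth and satisfies

$$
u\cdot b(u)\le c_0-c_1|u|^2,\qquad c_1>0. \tag{2}
$$

This includes linearly damped models with energy-conserving quadratic nonlinearities, such as stochastic Lorenz-96 systems. No time-scale separation is assumed.

A *twin* is any admissible system with the same record. The quadratic variation of $x$ determines $D_x=\Sigma_x\Sigma_x^{\rm T}$, so all twins share the quantity

$$
\kappa(F)=\tfrac12F\cdot D_x^{-1}F .
$$

This is the squared forcing amplitude measured in units of the noise.

### B. Statistics of the record and response operators

Let $A:\mathbb R^n\to\mathbb R^k$ be a smooth observable of polynomial growth. For example, $A=(x,x^2)$ describes the mean and variance of a scalar.

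*Fluctuations of time averages.* For a function $V$ of $x$ that is bounded above, define from the record

$$
\Lambda(V)=\limsup_{T\to\infty}\frac1T\log\mathbb E\exp\int_0^TV(x_t)\,dt . \tag{3}
$$

For $\theta,m\in\mathbb R^k$, set

$$
\Lambda_A(\theta)=\sup_{M}\Lambda\big(\min(\theta\cdot A,M)\big),\qquad I(m)=\sup_\theta\,[\theta\cdot m-\Lambda_A(\theta)]. \tag{4}
$$

The truncation has no effect for bounded $A$. This is the usual Legendre-transform definition of the rate function for time averages of $A$. It is convex, lower semicontinuous and nonnegative. By Jensen's inequality, it vanishes at the unforced mean $\langle A\rangle_0$.

*Spectrum.* The spectral density matrix of the record is

$$
S(\omega)=\int_{-\infty}^{\infty}e^{-i\omega t}\,\mathrm{Cov}\big(A(x_t),A(x_0)\big)\,dt . \tag{5}
$$

*Linear response.* Start a twin in its unforced stationary state and apply a weak forcing $F(t)$. The impulse response operator $R(t)\in\mathbb R^{k\times n}$ is defined by the first-order change

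$$
\delta\langle A(x_t)\rangle=\int_0^tR(t-s)F(s)\,ds .
$$

When $R$ is integrable, the susceptibility is

$$
\chi(\omega)=\int_0^\infty e^{-i\omega t}R(t)\,dt. \tag{6}
$$

Its value $\chi(0)$ is the cumulative causal sensitivity of [3,5].

All twins share $I$ and $S$. They need not share $\langle A\rangle_F$ or $\chi$.

## III. Limits of inference from an unforced record

### A. The case of sustained forcing of any amplitude

**Theorem 1.** *Let $F_1,\dots,F_J$ be distinct nonzero constant forcings. As the system ranges over all twins, the closure of the set of values $(\langle A\rangle_{F_1},\dots,\langle A\rangle_{F_J})$ is*

$$
\prod_{j=1}^J\big\{m\in\mathbb R^k:\ I(m)\le\kappa(F_j)\big\}. \tag{7}
$$

*The same closure is obtained from twins that add only two hidden variables to the reference system and preserve the unforced path law of its whole state $u$.*

Only the target response is approximated. Each twin reproduces the record exactly.

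#### 1. Necessity

This direction is the relative-entropy bound of [10,11], and we recall the argument. Start the forced and unforced twin from the unforced stationary law. Girsanov's theorem gives

$$
\mathbb E_0\exp\int_0^TV\,dt=\mathbb E_F\exp\Big[\int_0^TV\,dt-(\Sigma_x^{-1}F)\cdot W_x(T)-\kappa(F)T\Big]. \tag{8}
$$

Take $V=\min(\theta\cdot A,M)$. By the ergodic theorem, the exponent on the right, divided by $T$, tends almost surely to $\langle V\rangle_F-\kappa(F)$. Hence $\langle V\rangle_F\le\Lambda(V)+\kappa(F)$. Letting $M\to\infty$ and optimizing over $\theta$ gives $I(\langle A\rangle_F)\le\kappa(F)$. The set (7) is closed, so it contains the closure in the theorem.

#### 2. Sufficiency: how the hidden variables work

The proof is in Appendix B. It has three ingredients.

*Feedback.* A state-dependent drift can hold the averages of $A$ near $m$. Measured in the same units as $\kappa$, its least mean-square cost is $I(m)$, if switching slowly between several drifts is allowed.

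*Estimator.* The first hidden variable, $a$, tracks the forcing through the budget of the $x$ equation and selects the feedback. It receives no direct forcing.

*Reservoir.* The second hidden variable, $r$, switches the feedback on when $r$ is large. Its dynamics is chosen so that, without forcing, the feedback has zero conditional mean given the past of $u$. The record is then unchanged.

This requirement also fixes the drift of $r$. When the feedback is on, the mean drift equals $\kappa(F)$ minus the cost of the feedback, up to terms that can be made small. If $I(m)<\kappa(F)$, the reservoir fills and the feedback stays on.

#### 3. The best possible emulator

**Corollary.** *Let $A$ be scalar and bounded, and let $F\ne0$. The closure of the set of possible values of $\langle A\rangle_F$ is $[m_-,m_+]$, where*

$$
m_\pm=\pm\inf_{\theta>0}\frac{\kappa(F)+\Lambda(\pm\theta A)}{\theta}. \tag{9}
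$$

*Every prediction computed from the record has worst-case error at least $(m_+-m_-)/2$ over the twins. The midpoint attains this error.*

*Proof.* Equation (9) is the Lagrange dual of extremizing $m$ subject to $I(m)\le\kappa(F)$. There is no duality gap, because $I(\langle A\rangle_0)=0<\kappa(F)$. All twins receive the same prediction, which gives the last two statements. ∎

#### 4. Main takeaways

A forced climate is compatible with the record precisely when it is not too rare as an unforced fluctuation. The threshold is set by the forcing and the noise.

Because (7) is a product, the averages at different forcings do not constrain one another. In particular, the record alone cannot justify extrapolating from one amplitude to another.

### B. The case of weak, time-dependent forcing

Theorem 1 does not settle the linear response, because the twin there depends on the forcing amplitudes. A different construction is needed.

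**Theorem 2.** *Let $\omega_1,\dots,\omega_J\ge0$ be distinct. As the system ranges over all twins with integrable $R$, the closure of the set of values $(\chi(\omega_1),\dots,\chi(\omega_J))$ is*

$$
\prod_{j=1}^J\big\{X\in\mathbb C^{k\times n}:\ XD_xX^*\le S(\omega_j)\big\}, \tag{10}
$$

*with $X$ real if $\omega_j=0$. It suffices to add at most $2nJ$ hidden variables, and the unforced path law of $u$ can be preserved.*

#### 1. Necessity

This is Dechant's inequality [12]. By Girsanov's theorem, the orthogonal projection of $A(x_t)$ onto the increments of $W_x$ is $\int_{-\infty}^tR(t-s)\Sigma_x\,dW_x(s)$. This process has spectrum $\chi D_x\chi^*$. The remainder is uncorrelated with it at all lags, so $S-\chi D_x\chi^*\ge0$.

#### 2. Sufficiency: how the hidden variables work

We attach weakly damped oscillators at the chosen frequencies, with state-dependent couplings. Without forcing, they are independent of the past of $u$ and leave its law unchanged. At resonance, they convert the uniform forcing into a state-dependent one of no greater mean square. Appendix C shows that enough such conversions are possible to fill (10).

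This extends to nonlinear records the use of all-pass filters in linear stochastic realization theory [15].

#### 3. Main takeaways

The set (10) is symmetric under $X\to-X$. The record therefore bounds the size of a sensitivity but never determines its sign.

For scalar $A$ and $x$, a predicted value $\hat\chi$ has worst-case error exactly $|\hat\chi|+\sqrt{S(\omega)/D_x}$. Without further assumptions, predicting no response is minimax.

## IV. Two worked examples

### A. A record that a linear inverse model reproduces exactly

Let the record be that of $dx=-\gamma x\,dt+\sigma\,dW$, with variance $s_0^2=\sigma^2/2\gamma$. Take $A=(x,x^2)$, and describe a forced state by its mean $m$ and standard deviation $s$. Then

$$
I=\frac{\gamma^2}{2\sigma^2}\Big[m^2+\Big(s-\frac{s_0^2}{s}\Big)^2\Big]. \tag{11}
$$

To see this, add a drift $v(x)$ to the unforced equation. Stationarity of the first two moments gives $\langle v\rangle=\gamma m$ and $\mathrm{Cov}(v,x)=\gamma(s^2-s_0^2)$. By Cauchy–Schwarz, the cost $\langle v^2\rangle/2\sigma^2$ is at least the right side of (11), with equality for affine $v$.

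That right side is a closed convex function of $(\langle x\rangle,\langle x^2\rangle)$, so Lemma 2 below bounds $I$ from below by it. The argument of Eq. (8), with the affine $v$ in place of $F$, gives the opposite inequality.

By Theorem 1, the possible forced states fill the region

$$
m^2+\Big(s-\frac{s_0^2}{s}\Big)^2\le\Big(\frac F\gamma\Big)^2. \tag{12}
$$

The LIM predicts $m=F/\gamma$ and $s=s_0$, which is one boundary point. Suppose it predicts a shift of one standard deviation. The true shift can then lie anywhere between $-s_0$ and $s_0$. The variance can be multiplied by any factor between $(3-\sqrt5)/2\approx0.38$ and $(3+\sqrt5)/2\approx2.62$.

For weak forcing, $S$ is diagonal with entries $\sigma^2/(\gamma^2+\omega^2)$ and $8\gamma s_0^4/(4\gamma^2+\omega^2)$. Theorem 2 gives the exact range

$$
(\gamma^2+\omega^2)\,|\chi_{\rm mean}|^2+\frac{4\gamma^2+\omega^2}{4s_0^2}\,|\chi_{\rm var}|^2\le1 . \tag{13}
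$$

This gives the full extent of the ambiguity exhibited in [9]. It also exposes a trade-off: if the LIM gets the mean susceptibility exactly right at some frequency, the variance susceptibility must vanish there.

### B. The triad model

The triad of [16], used in [5], satisfies (2) and has noise only on $x_2$ and $x_3$. If independent noise of amplitude $\sigma_1>0$ is added to $x_1$, both theorems apply at every time-scale separation, with $\kappa=F^2/2\sigma_1^2$.

For $\sigma_1=0$, no bound of this kind survives. Let $f_1$ be the unforced tendency of $x_1$, and let $H$ be any smooth function with $H(0)=0$. Keep the equations for $x_2,x_3$ and add one hidden variable $w$:

$$
\dot x_1=f_1+H(z)+F,\qquad \dot w=-\big(z+f_1+H(z)\big),\qquad z=w+x_1 . \tag{14}
$$

Then $\dot z=F-z$. In the unforced stationary state $z=0$, so all three triad variables keep their law. Under a constant forcing, the triad instead experiences $F+H(F)$. Choosing $H(z)=-\beta z$ multiplies every cumulative sensitivity by the arbitrary real number $1-\beta$.

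It is thus the noise on the forced variables that allows a record to constrain the response.

## V. Discussion

### A. Markovianity and the FDT as validation tools

Both theorems apply when the reference system is fully observed. The record is then exactly Markovian, and an emulator can reproduce it perfectly. The FDT, evaluated with the exact stationary density of $x$, agrees with that emulator. Yet a twin can have the opposite sensitivity.

The FDT remains correct for the full state of the twin. What fails is the inference from a Markovian record to a complete state. Agreement between an emulator and the FDT, as used in [5,6], is a useful consistency test, but it cannot exclude these twins.

The choice of "proper variables" stressed in [5] therefore includes a physical assumption about what has been left out. No statistic of the unforced record can verify that assumption.

### B. Limitations and a few ways forward

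The theorems describe what follows from the record alone. Our twins contain slow hidden variables and need not have energy-conserving quadratic form. Prior knowledge of scale separation or of the governing equations can shrink the sets (7) and (10).

We characterize closures, at finitely many forcings or frequencies, and do not describe the set of entire functions $R(t)$. The noise of the full system is additive. We also assume that the record is known exactly, although estimating $I$ far from the mean requires sampling rare fluctuations.

*Future work.* A run at forcing $F_0$ is itself a record, so Theorem 1 applies to it with $F-F_0$ in place of $F$. Several runs confine the response to the intersection of the corresponding sets. We do not know whether that intersection is sharp. An answer would indicate which forced experiments are most useful for training.

## VI. Conclusion

An unforced record constrains forced averages through its large deviations, and linear responses through its spectrum. For dissipative systems with nondegenerate additive noise, we have shown that these are the only constraints on the quantities considered. Any narrower prediction relies on physical assumptions or on perturbation experiments.

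## Appendix A: Standard tools

For the reference system, write $\Sigma=\mathrm{diag}(\Sigma_x,\Sigma_y)$, $D=\Sigma\Sigma^{\rm T}$ and $|v|_D^2=v\cdot Dv$. Let $L=b\cdot\nabla+\frac12D:\nabla^2$ be its generator, $P_t$ its semigroup and $\rho$ its invariant law. We identify $F$ with $(F,0)$ and write $\mu(f)=\int f\,d\mu$. Other symbols are local to each Appendix.

We use three standard facts.

**(F1)** [17] Consider a diffusion with generator $\mathcal L$, smooth drift and constant invertible noise.

- If $\mathcal LY\le c-Y'$, where $Y,Y'\ge0$ tend to infinity at infinity, the process does not explode and has an invariant probability.
- If a nonexplosive process has an invariant probability $\pi$, then $\pi$ is unique. From every starting point, every nonempty open set is reached almost surely, and time averages of $\pi$-integrable functions converge almost surely.
- Any inequality $\mathcal LY\le c-Y'$ with $Y,Y'\ge0$ implies $\pi(Y')\le c$.

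**(F2)** [18, Ch. 4, Sec. 9] For a nonexplosive diffusion with smooth coefficients, a probability solution of the Fokker–Planck equation, tested against $C_c^\infty$, gives the marginal laws of the process. In particular, a probability $\pi$ with $\pi(\mathcal Lf)=0$ for all $f\in C_c^\infty$ is invariant.

**(F3)** [19] Under (2), for continuous $f$ of polynomial growth, $|P_tf-\rho(f)|$ is bounded by a polynomial in $|u|$ times a decaying exponential in $t$.

The next lemma is the Rogers–Pitman criterion [20] in generator form.

**Lemma 1.** *Let $\mathcal L$ and $L'$ generate nonexplosive diffusions with smooth coefficients, in the variables $(u,w)$ and $u$ respectively. Let $p(w|u)$ be a smooth conditional density, and set $Kf(u)=\int f(u,w)p(w|u)\,dw$. Suppose that $K\mathcal Lf=L'Kf$ for all $f\in C_c^\infty$.*

*If $w_0$ has conditional density $p(\cdot|u_0)$, then the $u$-component of the first process is a diffusion with generator $L'$. If $\mu$ is invariant for $L'$, then $\mu(du)p(w|u)dw$ is invariant for $\mathcal L$.*

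*Proof.* Let $\mu_t$ be any flow of marginal laws for $L'$. Since $Kf\in C_c^\infty$, the measures $\mu_t(du)p(w|u)dw$ solve the Fokker–Planck equation for $\mathcal L$. By (F2), $K$ intertwines the two semigroups. The claim about paths is then Theorem 2 of [20]. ∎

## Appendix B: Proof of sufficiency in Theorem 1

Fix targets $m_j$ with $I(m_j)\le\kappa(F_j)$ and a tolerance $\eta>0$.

### 1. Feedbacks and their cost

Fix $F\ne0$ and put $\ell=D^{-1}F$. For $\Psi\in C_c^\infty(\mathbb R^d)$, let $\mu_\Psi$ be the invariant law of

$$
du=(b+F+D\nabla\Psi)\,dt+\Sigma\,dW .
$$

Define its cost by $e(\Psi)=\frac12\mu_\Psi(|\ell+\nabla\Psi|_D^2)$. Stationarity, tested against $\Psi$, gives

$$
\mu_\Psi\big(L\Psi+\tfrac12|\nabla\Psi|_D^2\big)=\kappa(F)-e(\Psi). \tag{B1}
$$

The next lemma is a version of the control representation of large deviations [21]. We prove it because we need compactly supported $\Psi$.

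**Lemma 2.** *Every $(m,e)$ with $e\ge I(m)$ lies in the closed convex hull $\mathcal C$ of $\{(\mu_\Psi(A),e'):\Psi\in C_c^\infty,\ e'\ge e(\Psi)\}$.*

*Proof.* For locally Lipschitz $V$, let $\lambda_N(V)$ and $\phi_N>0$ be the principal Dirichlet eigenvalue and eigenfunction of $L+V$ on the ball $B_N$ [22]. The eigenvalue increases with $N$ and with $V$, and is at most $\sup V$. Put $\lambda_*(V)=\sup_N\lambda_N(V)$.

*Step 1: if $V$ is bounded above, then $\Lambda(V)\le\lambda_*(V)$.*

Take $Y=e^{c_2|u|^2}$ with $c_2>0$ small. By (2), $LY/Y\to-\infty$ at infinity, so $\rho(Y)<\infty$. Choose $N_0$ such that $(L+V)Y\le(\lambda_1-1)Y$ outside $B_{N_0}$.

Normalize $\max\phi_N/Y=1$. At a maximum point, $Y-\phi_N$ has a zero minimum, so $(L+V)Y\ge\lambda_NY$ there. The point therefore lies in $\bar B_{N_0}$.

By interior Schauder estimates, a subsequence of $\phi_N$ converges to a nonzero solution of $(L+V)\phi=\lambda_*\phi$ with $0\le\phi\le Y$. The strong maximum principle gives $\phi>0$.

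Given $\varepsilon>0$, the function $g=\phi+cY$ satisfies $(L+V)g\le(\lambda_*+\varepsilon)g$ for small $c>0$. Hence $g(u_t)\exp\int_0^t(V-\lambda_*-\varepsilon)ds$ is a supermartingale. Since $g\ge c$ and $\rho(g)<\infty$, we get $\Lambda(V)\le\lambda_*+\varepsilon$.

Applying this to $\min(\theta\cdot A,M)$ and using monotonicity in $V$ gives

$$
\Lambda_A(\theta)\le\lambda_*(\theta\cdot A). \tag{B2}
$$

*Step 2: for $V=\theta\cdot A$ and $\lambda<\lambda_*(V)$, we have $\sup_\Psi[\mu_\Psi(V)-e(\Psi)]\ge\lambda$.*

Let $\phi^\infty=\exp(-|u|^{2\nu})$, with $\nu$ a positive integer and $2\nu$ above the growth exponent of $V$. By (2), $(L+V)\phi^\infty\ge\lambda\phi^\infty$ outside some ball $B_{N_0}$.

Take $N>N_0$ with $\lambda_N\ge\lambda$. Extend $\phi_N$ by zero, and scale it so that $t=\phi_N/\phi^\infty>2$ on $\bar B_{N_0}$. Let $\Phi$ be smooth and convex, equal to $1$ for $t\le\frac12$ and to $t$ for $t\ge\frac32$. Then $\phi=\phi^\infty\Phi(t)$ is smooth and positive, and

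$$
L\phi=\Phi'\,L\phi_N+(\Phi-t\Phi')\,L\phi^\infty+\tfrac12\phi^\infty\Phi''|\nabla t|_D^2 .
$$

The coefficients $\Phi'$ and $\Phi-t\Phi'$ are nonnegative. The first vanishes near and outside $\partial B_N$, and the second vanishes on $B_{N_0}$. Thus $(L+V)\phi\ge\lambda\phi$ everywhere. For $\psi=\log\phi$, this reads

$$
L\psi+\tfrac12|\nabla\psi|_D^2+V\ge\lambda . \tag{B3}
$$

Outside $B_N$, $\psi=-|u|^{2\nu}$.

We now truncate. For $l>N$, let $\psi_l=\psi$ on $B_N$ and $\psi_l=-\vartheta_l(|u|^{2\nu})$ outside. Here $\vartheta_l$ is smooth, is the identity up to $l^{2\nu}$, is eventually constant, and satisfies $0\le\vartheta_l'\le1$. Fix $\zeta\in C_c^\infty$ equal to $1$ on $B_1$. After subtracting a constant,

$$
\Psi_l=\psi_l-\zeta(u/l)\,\ell\cdot u
$$

belongs to $C_c^\infty$, and $\ell+\nabla\Psi_l=\nabla\psi$ on $B_l$.

Outside $B_N$ we have $u\cdot D\nabla\psi_l\le0$. The gradient of the second term of $\Psi_l$ is bounded uniformly in $l$. The controlled drifts therefore satisfy (2) uniformly, and each moment of $\mu_{\Psi_l}$ is bounded uniformly in $l$.

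Any weak limit $\mu$ satisfies $\mu(Lf+\nabla\psi\cdot D\nabla f)=0$ for $f\in C_c^\infty$. By the moment bounds, this extends to $f=\psi$. The gradients $\nabla\Psi_l$ have a common polynomial bound, so along the subsequence

$$
\mu_{\Psi_l}(V)-e(\Psi_l)\to\mu\big(V-\tfrac12|\nabla\psi|_D^2\big)=\mu\big(V+L\psi+\tfrac12|\nabla\psi|_D^2\big)\ge\lambda ,
$$

where the last step is (B3).

*Step 3: duality.* The set $\mathcal C$ is the epigraph of a closed proper convex function $\mathcal J\ge0$. By Step 2 and (B2), its conjugate satisfies $\mathcal J^*\ge\Lambda_A$. Hence $\mathcal J=\mathcal J^{**}\le I$. ∎

Move each $m_j$ slightly toward $\langle A\rangle_0$. By convexity, its rate becomes strictly less than $\kappa(F_j)$. Lemma 2 then provides finitely many potentials $\Psi_{ji}$ and probability weights $w_{ji}$ with

$$
\Big|\sum_iw_{ji}\,\mu_{\Psi_{ji}}(A)-m_j\Big|<\eta,\qquad\sum_iw_{ji}\,e(\Psi_{ji})<\kappa(F_j). \tag{B4}
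$$

Here the laws and costs are computed at forcing $F_j$.

### 2. The estimator

Choose $c\in\mathbb R^n$ so that the numbers $c\cdot F_j$ are distinct and far apart. Let $\gamma_j$ be the Gaussian law with mean $c\cdot F_j$ and unit variance. Choose disjoint compact intervals $E_{ji}$ with $\gamma_j(E_{ji})$ close to $w_{ji}$. Take smooth cutoffs $0\le\zeta_{ji}\le1$, with disjoint compact supports and equal to $1$ on $E_{ji}$, and put

$$
\Psi(u,a)=\sum_{j,i}\zeta_{ji}(a)\Psi_{ji}(u).
$$

Let $\mu_{j,a}$ and $e_{j,a}$ be the invariant law and cost of $\Psi(\cdot,a)$ at forcing $F_j$. Both $\mu_{j,a}(A)$ and $e_{j,a}$ are bounded, uniformly in $a$, in $c$ and in the cutoffs. By (B4), these choices can therefore be made so that

$$
\Big|\int\mu_{j,a}(A)\,\gamma_j(da)-m_j\Big|<\eta,\qquad\int e_{j,a}\,\gamma_j(da)<\kappa(F_j). \tag{B5}
$$

Define $h(u,a)=-c\cdot(b+D\nabla_u\Psi)_x$. Stationarity of the mean of $x$ gives $\mu_{j,a}(h)=c\cdot F_j$. For $\delta>0$, consider the auxiliary system

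$$
du=(b+F+D\nabla_u\Psi)\,dt+\Sigma\,dW,\qquad da=\delta(h-a)\,dt+\sqrt{2\delta}\,dW_a. \tag{B6}
$$

Let $\pi_j^\delta$ be its invariant law at $F_j$. The feedback is bounded, and $h$ is bounded by a polynomial in $u$ alone. Applying the generator to even powers of $|u|$ and $a$ therefore bounds every moment of $\pi_j^\delta$ uniformly in $\delta$.

Let $\pi$ be a weak limit as $\delta\to0$. Testing stationarity against products $f(u)g(a)$ and using (F2) shows that the conditional law of $u$ given $a$ is $\mu_{j,a}$. Testing against $g(a)$ and dividing by $\delta$ then gives

$$
\pi\big((c\cdot F_j-a)g'+g''\big)=0 .
$$

So the law of $a$ is $\gamma_j$. We conclude that $\pi_j^\delta\to\mu_{j,a}(du)\gamma_j(da)$, with convergence of the averages of all continuous functions of polynomial growth.

Let $q(a)$ be the standard Gaussian density, and define

$$
G=L\Psi+\tfrac12|\nabla_u\Psi|_D^2+\delta\,\frac{\partial_a\big[(h-a)qe^\Psi\big]-\partial_a^2\big(qe^\Psi\big)}{qe^\Psi}. \tag{B7}
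$$

The fraction has polynomial growth and does not depend on $\delta$. By (B1) and (B5), we can fix first $\delta>0$ and then $\tau>0$ so that, for every $j$,

$$
|\pi_j^\delta(A)-m_j|<\eta,\qquad\pi_j^\delta(G)>\tfrac12\tau^2 . \tag{B8}
$$

### 3. The reservoir

System (B6) has the desired responses but the wrong record. We correct this with one more variable. The logarithmic-gradient coupling below is the usual one for intertwined diffusions [23]. The role of $r$ resembles that of an information reservoir in stochastic thermodynamics [24].

Choose the following smooth functions of $r$:

- A switch $0\le\Theta\le1$, equal to $0$ for $r\le0$ and to $1$ for $r\ge r_1$. Take $r_1$ large enough that $|\Theta'|\sup|\Psi|\le\frac12$.
- A function $U_0$ with $U_0'>0$, with $e^{-U_0}=1-e^r$ for $r\le-1$, and with $U_0=r+1$ for $r\ge0$.
- A convex function $\vartheta$ that vanishes for $r\le r_1$ and has $\vartheta''=1$ for $r\ge r_1+1$.

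For $0\le\varepsilon\le1$, put $U=U_0+\varepsilon\vartheta$ and

$$
Q(u,a,r)=q(a)\,e^{-U(r)+\Theta(r)\Psi(u,a)},\qquad p=-\partial_rQ=(U'-\Theta'\Psi)\,Q .
$$

As $r$ runs over the real line, $Q$ decreases strictly from $q(a)$ to $0$. Thus $p$ is a positive probability density in $(a,r)$ for every $u$.

Set $\alpha_0=\delta(\Theta h-a)$, and define drifts $\alpha,\beta$ by

$$
\alpha p=-\partial_r(\alpha_0Q),\qquad\beta p=LQ+\partial_a(\alpha_0Q)-\delta\,\partial_a^2Q+\tfrac12\tau^2\partial_rp . \tag{B9}
$$

The twin is

$$
\begin{aligned}
du&=(b+F+D\nabla_u\log p)\,dt+\Sigma\,dW,\\
da&=\alpha\,dt+\sqrt{2\delta}\,dW_a,\\
dr&=\beta\,dt+\tau\,dW_r .
\end{aligned}\tag{B10}
$$

The noises are independent, and $F$ enters only the $x$ equation.

*Form of the coefficients.* The following properties are read off from (B9).

1. The feedback $D\nabla_u\log p$ is bounded, and $|\alpha+\delta a|$ is bounded by a polynomial in $|u|$. Both bounds are uniform in $\varepsilon$.
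2. For $r\le0$, the identity $q'=-aq$ gives $\beta=\frac12\tau^2\partial_r\log p$. This depends only on $r$, and equals $\frac12\tau^2$ for $r\le-1$.
3. For $0\le r\le r_1$, $|\beta|$ is bounded by a polynomial in $|u|+|a|$.
4. For $r\ge r_1$, the pair $(u,a)$ obeys (B6), and

$$
\beta=\frac{G}{U'}+\frac{\tau^2}2\Big(\frac{U''}{U'}-U'\Big). \tag{B11}
$$

*Admissibility.* Let $\mathcal L$ be the generator of (B10), for any constant $F$. Property 1 gives Lyapunov bounds on all powers of $|u|$ and $|a|$, uniformly in $\varepsilon$.

For $\varepsilon>0$, properties 2–4 show that $\mathcal Lr^2$ is at most a polynomial in $|u|+|a|$ minus a positive multiple of $|r|$. Hence $|u|^{2N_1}+a^{2N_2}+r^2$ satisfies (F1) when $N_2$, and then $N_1$, are large enough. The system is admissible.

For $\varepsilon=0$, $\beta$ is bounded by a polynomial in $|u|+|a|$, so there is again no explosion.

*The record is unchanged.* At $F=0$,

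$$
\mathcal L=L+\nabla_u\log p\cdot D\nabla_u+\mathcal H,\qquad\mathcal H=\alpha\partial_a+\delta\partial_a^2+\beta\partial_r+\tfrac12\tau^2\partial_r^2 .
$$

The product rule gives $K\mathcal Lf-LKf=\int f\,(\mathcal H^*p-Lp)\,da\,dr$. By (B9),

$$
\mathcal H^*p=\partial_r\Big[\partial_a(\alpha_0Q)-\delta\,\partial_a^2Q-\beta p+\tfrac12\tau^2\partial_rp\Big]=-\partial_rLQ=Lp .
$$

By Lemma 1, the unforced stationary process $u$ has exactly the reference law, for every $\varepsilon>0$.

### 4. The forced reservoir fills

Fix $F=F_j$. We first show that (B10) has no invariant probability at $\varepsilon=0$.

As long as $r>r_1$, the pair $(u,a)$ follows (B6), and (B11) gives

$$
r_t-r_0=\int_0^t\big(G-\tfrac12\tau^2\big)ds+\tau W_r(t).
$$

Evaluate the right side along a solution of (B6) from a fixed starting point. By (B8) and the ergodic theorem, it tends to $+\infty$ almost surely, so its infimum over time is finite. For large $r_0$, the twin therefore stays above $r_1$ forever with positive probability. By (F1), this rules out an invariant probability.

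Now let $\Pi_\varepsilon$ be the invariant law for $\varepsilon>0$. The moments of $(u,a)$ are uniformly bounded. To control negative $r$, take a smooth $f\ge0$ equal to $r^2$ for $r\le-1$ and to $0$ for $r\ge0$. Property 2 gives

$$
\mathcal Lf\le\text{const}-\tau^2|r|\,\mathbf 1_{r\le-1},
$$

uniformly in $\varepsilon$. By (F1), the laws $\Pi_\varepsilon$ are tight on $\mathbb R^{d+1}\times(-\infty,+\infty]$.

Consider any weak limit as $\varepsilon\to0$. The coefficients converge locally uniformly, so its restriction to $\{r<\infty\}$ solves the stationary Fokker–Planck equation for $\varepsilon=0$. If that restriction were nonzero, (F2) would give an invariant probability. It therefore vanishes, and $\Pi_\varepsilon(r\le r_1)\to0$.

Finally, test stationarity of $\Pi_\varepsilon$ against $f\in C_c^\infty(\mathbb R^{d+1})$. The function $\mathcal Lf$ is uniformly bounded, and for $r\ge r_1$ it agrees with the generator of (B6) applied to $f$. Every limit of the $(u,a)$-marginals is thus invariant for (B6) and equals $\pi_j^\delta$.

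The moment bounds give $\Pi_\varepsilon(A)\to\pi_j^\delta(A)$. By (B8), one sufficiently small $\varepsilon>0$ gives $|\langle A\rangle_{F_j}-m_j|<\eta$ for all $j$. ∎

## Appendix C: Proof of sufficiency in Theorem 2

Let $N$ be the $d\times n$ matrix defined by $NF=\Sigma^{-1}(F,0)$. Then $N^{\rm T}N=D_x^{-1}$.

### 1. Targets as state-dependent forcings

Put $Z_t=(\nabla P_tA)\Sigma$, a $k\times d$ matrix function of $u$. Along the reference process, Itô's formula gives

$$
A(x_t)=P_tA(u_0)+\int_0^tZ_{t-s}(u_s)\,dW_s . \tag{C1}
$$

It follows that $\int_t^\infty\rho(\|Z_s\|^2)\,ds=\mathrm{tr}\,\mathrm{Cov}_\rho(P_tA)$, which decays exponentially by (F3). Hence $t\mapsto Z_t$ is integrable with values in $L^2(\rho)$.

Let $\hat Z(\omega)=\int_0^\infty e^{-i\omega t}Z_t\,dt$. For $t\ge0$, (C1) gives $\mathrm{Cov}(A(x_t),A(x_0))=\int_0^\infty\rho(Z_{t+s}Z_s^{\rm T})\,ds$. Therefore

$$
S(\omega)=\rho(\hat Z\hat Z^*). \tag{C2}
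$$

Multiplying $P_tA$ by cutoffs shows that each column of $\hat Z^*$ is an $L^2(\rho)$ limit of fields $\Sigma^{\rm T}\nabla\psi$, with complex $\psi\in C_c^\infty$.

Let $X_jD_xX_j^*\le S(\omega_j)$, and let $S^+$ denote the pseudoinverse. By (C2), the field $v=\hat Z(\omega_j)^*S(\omega_j)^+X_j$ satisfies

$$
\rho\big(\hat Z(\omega_j)v\big)=X_j,\qquad\rho(v^*v)=X_j^*S(\omega_j)^+X_j\le N^{\rm T}N .
$$

Shrink $v$ slightly and approximate its columns. We obtain $v_j$, with columns of the form $\Sigma^{\rm T}\nabla\psi$, $\psi\in C_c^\infty$, such that $\rho(\hat Z(\omega_j)v_j)$ is as close to $X_j$ as we wish and

$$
\Gamma_j:=N^{\rm T}N-\rho(v_j^*v_j)>0 .
$$

Define

$$
K_j=(N-v_j)^*,\qquad H_j=\tfrac12\big[\rho(v_j)^*N-N^{\rm T}\rho(v_j)\big].
$$

The matrix $H_j$ is skew-Hermitian, and direct expansion gives

$$
H_j-\tfrac12\big[\rho(K_jK_j^*)+\Gamma_j\big]+\rho(K_j)N=0. \tag{C3}
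$$

If $\omega_j=0$, all these objects can be taken real.

### 2. The hidden oscillators

Assign $2n$ real coordinates to each $\omega_j>0$, and $n$ to the zero frequency if it is present. On the block for $\omega_j>0$, let $U_j\xi=(\xi,-i\xi)/\sqrt2$ for $\xi\in\mathbb C^n$. On the zero block, let $U_j$ be the identity.

Write $\sum'$ for a sum in which each term with $\omega_j>0$ is accompanied by its complex conjugate. Define the real matrices

$$
C(u)={\sum}'U_jK_j(u),\qquad\Gamma={\sum}'U_j\Gamma_jU_j^*,
$$

$$
\Omega_0={\sum}'i\omega_jU_jU_j^*,\qquad\Omega_1={\sum}'U_jH_jU_j^* .
$$

Then $\Omega_0$ and $\Omega_1$ are skew-symmetric, and $\Gamma$ has least eigenvalue $\gamma>0$. Also $U_j^*C=K_j$, and the range of $U_j$ is $\ker(\Omega_0-i\omega_j)$.

The matrix $C$ is bounded. It has the form $(\nabla\Psi)\Sigma$ for a smooth real vector function $\Psi$ that is linear outside a compact set.

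Put $M(u)=CC^{\rm T}+\Gamma$ and $B(u)=\Omega_0+\delta^2(\Omega_1-\frac12M(u))$. The twin is

$$
\begin{aligned}
du&=(b+F-\delta\Sigma C^{\rm T}z)\,dt+\Sigma\,dW,\\
dz&=Bz\,dt+\delta C\,(dW+NF\,dt)+\delta\Gamma^{1/2}dW_z .
\end{aligned}\tag{C4}
$$

To bring it to the form (1), set $w=z-\delta\Psi(u)$. Itô's formula gives

$$
dw=\big(Bz+\delta^2CC^{\rm T}z-\delta L\Psi\big)dt+\delta\Gamma^{1/2}dW_z .
$$

This equation contains neither $F$ nor $W$. For large $c$, all powers of $1+|u|^2+c|z|^2$ are Lyapunov functions, so the system is admissible.

### 3. The record and the exact response

For smooth bounded $F(t)$, define $\zeta$ by $\dot\zeta=B(u)\zeta+\delta C(u)NF$, with $\zeta_0=0$. Put $z'=z-\zeta$. Consider the reduced system formed by this equation and

$$
du=b\,dt+\Sigma\big(dW+[NF-\delta C^{\rm T}\zeta]\,dt\big). \tag{C5}
$$

The generator of $(t,u,\zeta,z')$ is the generator of the reduced system plus

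$$
(\nabla_{z'}-z')\cdot\Big[\delta C\Sigma^{\rm T}\nabla_u+\big(\tfrac12\delta^2M+\Omega_0+\delta^2\Omega_1\big)\nabla_{z'}\Big].
$$

This extra term integrates to zero against the standard Gaussian density in $z'$. By Lemma 1, if $z_0$ is standard Gaussian and independent of $u_0$, then $u$ has the law given by (C5).

At $F=0$ we have $\zeta=0$. The record is therefore unchanged, and the unforced invariant law is the product of $\rho$ and the standard Gaussian.

Let $\Phi(t,s)$ be the propagator of $B(u_t)$ along a stationary reference path. It satisfies $\|\Phi(t,s)\|\le e^{-\delta^2\gamma(t-s)/2}$. The bracket in (C5) is a bounded path functional that is linear in $F$. Girsanov's theorem and (C1) then give

$$
R(t)=\rho(Z_t)N-\delta^2\int_0^t\mathbb E\big[Z_{t-s}(u_s)\,C(u_s)^{\rm T}\Phi(s,0)\,C(u_0)\big]N\,ds .
$$

This function is integrable. Its Fourier transform is

$$
\chi(\omega_j)=\mathbb E\big[\hat Z(\omega_j)(u_0)\,\big(N-C(u_0)^{\rm T}\xi_0\big)\big], \tag{C6}
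$$

where

$$
\xi_t=\delta^2\int_{-\infty}^te^{-i\omega_j(t-s)}\Phi(t,s)\,C(u_s)N\,ds .
$$

The process $\xi$ is stationary and bounded uniformly in $\delta$.

### 4. The resonant limit

Put $\Delta=\xi-U_j$ and $\Omega'=\Omega_0-i\omega_j$. Since $\Omega'U_j=0$,

$$
\dot\Delta=\Omega'\Delta+\delta^2\big[(\Omega_1-\tfrac12M)\Delta+g(u_t)\big],\qquad g=(\Omega_1-\tfrac12M)U_j+CN .
$$

Equation (C3) says that $U_j^*\rho(g)=0$. Both $\Omega'$ and $\Omega_1$ are skew-Hermitian. Stationarity of $\mathbb E\|\Delta\|^2$, in the Frobenius norm, therefore gives

$$
\gamma\,\mathbb E\|\Delta_0\|^2\le2\,\mathrm{Re}\,\mathbb E\langle\Delta_t,g(u_t)\rangle\quad\text{for every }t .
$$

Moreover, $\Delta_t=e^{\Omega't}\Delta_0+O(\delta^2t)$. Averaging over $0\le t\le T$ yields

$$
\gamma\,\mathbb E\|\Delta_0\|^2\le2\,\mathrm{Re}\,\mathbb E\Big\langle\Delta_0,\frac1T\int_0^Te^{-\Omega't}g(u_t)\,dt\Big\rangle+O(\delta^2T).
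$$

The time average does not depend on $\delta$. By (F3), as $T\to\infty$ it converges in $L^2$ to the projection of $\rho(g)$ onto $\ker\Omega'$. That projection is $U_jU_j^*\rho(g)=0$.

Letting first $\delta\to0$ and then $T\to\infty$ shows that $\xi_0\to U_j$ in $L^2$. Since $N-C^{\rm T}U_j=v_j$, Eq. (C6) gives

$$
\chi(\omega_j)\to\rho\big(\hat Z(\omega_j)v_j\big)
$$

for every $j$. These limits were chosen arbitrarily close to the targets $X_j$. ∎
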